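\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}

\title{A Short Proof of Reputation Failure with Endogenous Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Pei (2023) proved that a firm which can cheaply erase its
actions from its record gains almost nothing from reputation when it is long-lived, however
sure consumers are that it is honest. With erasure cost $c$ and discount factor $\delta$, its
payoff exceeds its minmax value by at most $(1-\delta)c/\delta$ in every Nash equilibrium.
We prove this theorem in about a page, from one deviation and one count. The proof does not
characterize equilibria or compute a posterior. It needs fewer assumptions on payoffs and
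gives an explicit threshold for the lifespan.

\section{Introduction}\label{sec1}

When past actions stay on the record, a patient firm can obtain nearly its commitment payoff
by behaving like an honest one (Fudenberg and Levine 1989). Pei (2023) shows that this
conclusion is reversed if the firm can pay to delete a review and consumers do not see its age.
Once its expected life is long enough, the firm earns little more than its minmax value in
every equilibrium. This paper gives a short, self-contained proof of that result, which is
Pei's Theorem 1.

The leading example is the product choice game (Mailath and Samuelson 2001), where $b>0$,
$0<x<1$, and deleting a review costs $c<b$:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Trust & No Trust\\ \hline
High Quality & $1,\ 1$ & $-b,\ x$\\ \hline
Low Quality & $1+b,\ -x$ & $0,\ 0$\\ \hline
\end{tabular}
\end{center}
Our proof compares each equilibrium move with supplying low quality and deleting the review.
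The comparison shows that high quality raises the firm's continuation value by at least a fixed
amount, and that no move lowers it by more than $(1-\delta)c/\delta$, the bound in the theorem.
A record with a bad review has no positive value. So a firm whose value starts above the bound
deletes every bad review and collects only boundedly many good ones. Since it pays for deletion
only where it is trusted, consumers must expect high quality with probability at least $x$ at
all of these short records. But any firm, honest or not, supplies high quality only boundedly
often before its record stops being short. That is too little to justify trust over a long life.

\paragraph{Related Literature:} The proof in Pei (2023) first reduces to strategies that depend
only on the record, ranks the consumers' mixed best replies (Lemma 3.1), solves the game without
the honest type (Proposition 1), and derives a cutoff structure common to all equilibria
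(Proposition 2). It then combines Bayes' rule with a steady-state formula from a companion paper
to bound the change in the firm's mixing probability from one record to the next, and separately
bounds the initial mixing probability away from zero. Of these steps we keep only the supremum
argument behind Proposition 1, which is proved in Step 1 below.\footnote{Numbering and comparisons
refer to the arXiv text. The paper has since been revised: its online appendix of April 2024 proves
the reduction of strategies, and that of March 2026 proves the lemma on best replies. We have not
been able to consult the proofs in the revised main text.}

Two other ingredients are also Pei's. The observation that effort must raise the continuation
value, and hence can occur only boundedly often, appears in Pei (2023) and drives the anti-folk
theorem of Pei (2025), a model with no honest type. The bound of $1-\overline\delta$, the exit
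rate, on the probability of the opportunistic type's effort at any one record is derived from the
steady-state equations in the proof of Theorem 2 of Pei (2023), on disclosure policies. Our
contribution is to show that no description of equilibrium is needed to put these ideas to work.
The bound on how far the value can fall replaces the cutoff structure, and a pathwise count that
pools the two types replaces the analysis of beliefs and mixing probabilities.

\section{Baseline Model}\label{sec2}

Player 1 meets a new player 2 in each period $t=0,1,\dots$. They simultaneously choose
$a_{1,t}\in A_1$ and $a_{2,t}\in A_2$ from finite sets, with stage payoffs $u_1$ and $u_2$.
Player 1 then keeps his action ($c_t=0$) or erases it at a cost ($c_t=c>0$). He survives each
period with probability $\overline\delta\in(0,1)$ and has time preference $\widehat\delta\in(0,1)$,
so his discount factor is $\delta\equiv\overline\delta\,\widehat\delta$.

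\begin{Assumption}\label{A1}
The set $A_1$ is totally ordered and $u_1$ is strictly decreasing in $a_1$. Each pure action of
player 1 has exactly one best reply.
\end{Assumption}

Write $\underline a_1$ for the least element of $A_1$ and $\underline a_2$ for the best reply to it,
and normalize $u_1(\underline a_1,\underline a_2)=0$. With probability $\pi\in(0,1)$, player 1 is
\emph{honest}: he always plays $a_1^*$ and keeps it. We assume $u_1(a_1^*,a_2^*)>0$, where $a_2^*$
is the best reply to $a_1^*$. Otherwise he is \emph{opportunistic} and maximizes the expectation of
$\sum_t(1-\delta)\delta^t\{u_1(a_{1,t},a_{2,t})-c_t\}$. Let $a_1'$ be the least action to which
$\underline a_2$ is not a best reply, and set
\[
\overline c\equiv\min_{\beta\in\Delta(A_2)}\big\{u_1(\underline a_1,\beta)-u_1(a_1',\beta)\big\}.
\]

Player 1 may condition on the whole past, and he sees $a_{2,t}$ before choosing $c_t$. Player 2 sees
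only the \emph{record} $h_t$, the sequence of actions kept before period $t$. Its length is $|h_t|$,
and $h_0=\emptyset$. Her strategy assigns a mixed action $\beta(h)$ to every record $h$. She does not
see player 1's age $\tau$, and her prior is $\Pr(\tau=t)=(1-\overline\delta)\overline\delta^{\,t}$.
Since exit is exogenous, we let play run forever and take $\tau$ independent of the type and the
play. The symbol $\Pr$ denotes their joint law.

A record $h$ is \emph{on path} if $\Pr(h_\tau=h)>0$. An \emph{equilibrium} is a Bayes Nash
equilibrium: the opportunistic type's strategy is optimal against $\beta$, and at each on-path $h$
the action $\beta(h)$ is a best reply to the law of $a_{1,\tau}$ given $h_\tau=h$. Off-path play is
unrestricted.

This is the model of Pei (2023) with some assumptions dropped. We do not require $u_1$ to increase
in $a_2$, $u_2$ to have increasing differences, or best replies to mixed actions to be generic.
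Theorem \ref{T1} and its proof also apply verbatim to Pei's second information structure, in which
the record shows only how often each action was kept.

\section{Analysis and Results}\label{sec3}

Call $a_1$ \emph{high} if $a_1\succeq a_1'$ and \emph{low} otherwise. We begin with two facts about
the stage game. First, by Assumption \ref{A1},
\begin{equation}\label{zero}
u_1(a_1,\underline a_2)\le 0\quad\text{for every }a_1\in A_1.
\end{equation}
In particular $a_2^*\ne\underline a_2$, so $a_1'$ exists and $a_1^*$ is high.

Second, there are $g,G>0$ such that player 2's gain from playing $\underline a_2$ instead of any
other action is at least $g$ against a low action and at least $-G$ against a high one. Hence there
is $x\in(0,1)$ depending only on $u_2$, for example $x=g/(g+G)$, such that at every on-path record
of every equilibrium,
\begin{equation}\label{trust}
\Pr(a_{1,\tau}\text{ is high}\mid h_\tau=h)<x\quad\Longrightarrow\quad\beta(h)=\underline a_2 .
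\end{equation}

For $c<\overline c$, define
\[
\kappa\equiv\frac{(1-\delta)c}{\delta},\qquad
\eta\equiv(1-\widehat\delta)(\overline c-c),\qquad
N\equiv\Big\lceil\frac{\max u_1}{\eta}\Big\rceil .
\]
The positive numbers $\eta$ and $N$ do not depend on $\overline\delta$.

\begin{Theorem}[Pei 2023, with an explicit threshold]\label{T1}
Let $c<\overline c$ and $\pi,\widehat\delta\in(0,1)$. If
\[
\overline\delta>\delta^*\equiv1-\frac{x(1-\pi)}{N},
\]
then no equilibrium gives the opportunistic type more than $(1-\delta)c/\delta$.
\end{Theorem}

Thus reputation fails once the expected lifespan $(1-\overline\delta)^{-1}$ exceeds
$N/(x(1-\pi))$. In the product choice game, $x$ can be taken from the payoff matrix, and
$N=\lceil(1+b)/((1-\widehat\delta)(b-c))\rceil$.

\section{Proof of Theorem 1}\label{sec4}

Fix an equilibrium. For every record $h$, let $V(h)$ be the best payoff the opportunistic type can
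obtain against $\beta$ starting from $h$. Then $V$ is bounded, $V\le\max u_1$, and his equilibrium
payoff is $V(\emptyset)$. A \emph{move} $(a,e)\in A_1\times\{0,c\}$ at $h$ leads to $h'=(h,a)$ if
$e=0$ and to $h'=h$ if $e=c$. Player 2's realized action affects neither the erasure cost nor $h'$,
so Bellman's equation is
\begin{equation}\label{bellman}
V(h)=\max_{(a,e)}\Big\{(1-\delta)\big(u_1(a,\beta(h))-e\big)+\delta V(h')\Big\}.
\end{equation}
Say that he \emph{reaches} a record, or \emph{makes} a move there, if he does so with positive
probability in some period. Every move he makes attains the maximum in \eqref{bellman}, because the
payoff of any strategy is $V(\emptyset)$ less the expected discounted sum of its shortfalls from
that maximum. In particular, such a move is at least as good as $(\underline a_1,c)$. Rearranging
this comparison and using $e\ge0$ and $(1-\delta)/\delta\ge1-\widehat\delta$, we get
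\begin{equation}\label{key}
V(h')-V(h)\ \ge\ \frac{1-\delta}{\delta}\Big(u_1(\underline a_1,\beta(h))-u_1(a,\beta(h))-c\Big)
\ \ge\
\begin{cases}\ \eta&\text{if $a$ is high,}\\ -\kappa&\text{if $a$ is low.}\end{cases}
\end{equation}
So he never erases a high action, which would give $h'=h$.

\paragraph{Step 1:} Call a record \emph{bad} if it contains a low action. We show that $V\le0$ at
the bad records he reaches. Let $h$ be one of them, and let $W$ be the supremum of $V$ over all of
them. Every move he makes at $h$ has $V(h')\le W$. If one of these moves uses a high action, then
$V(h)\le W-\eta$ by \eqref{key}. If none does, then $\beta(h)=\underline a_2$ by \eqref{trust},
since the honest type's record is never bad, and so $V(h)\le\delta W$ by \eqref{zero} and
\eqref{bellman}. Hence $W\le\max\{W-\eta,\delta W\}$, which forces $W\le0$.

\paragraph{Step 2:} Suppose from now on that $V(\emptyset)>\kappa$. We show that he erases every
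low action and that, along his play,
\begin{equation}\label{climb}
V(h_t)>\kappa+\eta\,|h_t|\quad\text{for all }t.
\end{equation}
This holds at $t=0$. Assume it at $t$. A high action adds one to the length and at least $\eta$ to
the value. After a low action, $V(h_{t+1})\ge V(h_t)-\kappa>0$, so $h_{t+1}$ is not bad by Step 1.
The action was therefore erased, and $h_{t+1}=h_t$. In both cases \eqref{climb} holds at $t+1$.
Since $V\le\eta N$, his record is always shorter than $N$.

\paragraph{Step 3:} At every on-path record $h$,
\begin{equation}\label{often}
\Pr(a_{1,\tau}\text{ is high}\mid h_\tau=h)\ge x .
\end{equation}
Otherwise $\beta(h)=\underline a_2$, and a low action is played at $h$, necessarily by the
opportunistic type. He erases it, so \eqref{zero} and \eqref{bellman} give $V(h)\le\delta V(h)$,
contrary to \eqref{climb}.

Finally, for either type, every high action lengthens the record. So each path of play has at most
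$N$ periods in which the action is high and the record is shorter than $N$. The age $\tau$ equals
any given period with probability at most $1-\overline\delta$. Using Step 2, then \eqref{often},
then this count, we obtain
\begin{equation}\label{count}
x(1-\pi)\ \le\ x\Pr\big(|h_\tau|<N\big)\ \le\ \Pr\big(|h_\tau|<N,\ a_{1,\tau}\text{ is high}\big)
\ \le\ N(1-\overline\delta).
\end{equation}
Thus $V(\emptyset)>\kappa$ implies $\overline\delta\le\delta^*$. \qed

\section{Discussions \& Extensions}\label{sec5}

Small changes to the proof give two related results of Pei (2023). Neither is needed for
Theorem \ref{T1}.

\subsection{A Small Probability of the Honest Type}

Corollary 1 of Pei (2023) fixes both discount factors and obtains the same payoff bound for small
$\pi$. It follows from \eqref{often} by multiplying conditional probabilities, in the manner of
Fudenberg and Levine (1989).

\begin{Proposition}
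Let $c<\overline c$ and $\rho\equiv x/(1-\overline\delta+\overline\delta x)$. If $\pi<\rho^N$, then
no equilibrium gives the opportunistic type more than $\kappa$.
\end{Proposition}

\begin{proof}
Suppose $V(\emptyset)>\kappa$, and let $T_k\equiv\Pr(|h_\tau|\ge k)$. Since $\tau$ is geometric and
$h_0$ is empty, \eqref{often} gives
\[
T_{k+1}=\overline\delta\,\Pr\big(|h_{\tau+1}|\ge k+1\big)
\ge\overline\delta\big(T_{k+1}+x(T_k-T_{k+1})\big),
\]
that is, $T_{k+1}\ge\overline\delta\rho\,T_k$. Now $T_0=1$, and $T_N=\pi\overline\delta^{\,N}$ by
Step 2. Hence $\pi\ge\rho^N$.
\end{proof}

\subsection{Several Types}

Let there be finitely many types. Each honest type repeats an action of its own and keeps it. Each
opportunistic type $\theta$ has prior probability $\pi_\theta>0$, a payoff $u_1^\theta$ satisfying
Assumption \ref{A1} with $u_1^\theta(\underline a_1,\underline a_2)=0$, and an erasure cost
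$0<c_\theta<\overline c_\theta$. Here $\overline c_\theta$, $\kappa_\theta$, $\eta_\theta$,
$N_\theta$ and $V_\theta$ are defined as before, and records are sequences.

We consider equilibria with $u_1^\theta(\underline a_1,\beta(h))\ge0$ for all $\theta$ and all $h$,
on path or not, so that $V_\theta\ge0$. Under Pei's payoff assumptions this holds whenever player 2
best replies to some belief at every record, and it always holds in the product choice game. For
these equilibria, the next result gives Theorem 3 of Pei (2023). Pei's proof likewise relies on
each type being able to secure zero. The induction on types below comes from the proof of
Proposition 4 there.

\begin{Proposition}
In any such equilibrium, if $N_\theta(1-\overline\delta)<x\pi_\theta$, then type $\theta$ receives
at most $\kappa_\theta$.
\end{Proposition}

\begin{proof}
Inequality \eqref{key} holds for each opportunistic type, so no type erases a high action.

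For Step 1, suppose some opportunistic type $\theta$ reaches a bad record $r$ with $V_\theta(r)>0$.
Choose such a pair $(\theta,r)$ so that the fewest opportunistic types reach $r$. Let $W$ be the
supremum of $V_\theta$ over the records that begin with $r$ and that $\theta$ reaches, and let $h$
be one of them. If no type plays a high action at $h$, then $V_\theta(h)\le\delta W$ as before.
Otherwise some type $\theta'$ plays a high action $a$ at $h$. This type is opportunistic because
$h$ is bad, and $V_{\theta'}(h,a)\ge\eta_{\theta'}>0$. Every type that reaches $(h,a)$ also reaches
$r$, so by minimality the same opportunistic types reach both. Thus $\theta$ too plays $a$ at $h$,
and $V_\theta(h)\le W-\eta_\theta$. Again $W\le0$, a contradiction.

Now let $\theta$ be any type with $V_\theta(\emptyset)>\kappa_\theta$. Step 2 applies to him
unchanged. At a record $h$ that he reaches, either he plays only high actions, or he erases a low
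action, in which case the argument for \eqref{often} applies at $h$. In both cases,
\[
\Pr(h_\tau=h,\ a_{1,\tau}\text{ is high})\ge x\Pr(h_\tau=h,\ \text{the type is }\theta).
\]
Summing over these records, all shorter than $N_\theta$, and counting as in \eqref{count} gives
$x\pi_\theta\le N_\theta(1-\overline\delta)$.
\end{proof}

\end{document}
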